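\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\MC}{M_{\mathbb C}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
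\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\bL}{\mathbf L}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\RDD}{RDD}
\DeclareMathOperator{\GDC}{GDC}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Riemannian Distance Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical equations of the Riemannian distance from a point to a subvariety of the Grassmannian are transcendental and have infinitely many complex solutions. We prove that they nevertheless have a degree. For every real subvariety and a generic data point, the number of complex solutions of length at most $T$ is asymptotic to a positive integer times the number of closed geodesics of length at most $T$ in a flat torus. This integer counts the solutions of a polynomial system. The result holds in symmetric spaces, and gives the Euclidean Distance Degree on spheres and the Maximum Likelihood Degree on tori.

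We compute the degree of every subvariety of the Grassmannian in general position, and we determine for which varieties the nearest point problem is semialgebraic. Among Schubert varieties these are exactly the rectangular ones, and we find their exact Grassmann Distance Complexity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Euclidean Distance Degree} \cite{DHOST} of a variety in $\R^n$ is the number of complex critical points of the squared distance from a general point. Unlike the number of real critical points, it does not depend on the data, and it can be computed by intersection theory.

Lerario and Rosana \cite{LR} asked for an analogue for the Riemannian distance on the Grassmannian $G(k,n)$. Because this distance is transcendental, they worked with real solutions. Their \emph{Grassmann Distance Complexity} $\GDC(X)$ is the largest number of real critical points on the smooth part of $X$, off the cut locus, for generic data. They proved that it is finite, gave Pfaffian upper bounds, and obtained a lower bound for certain Schubert varieties. Later work \cite{FRS,FHR} recovers a degree by replacing the Riemannian distance with the chordal one, which is algebraic.

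Does the Riemannian distance itself have a degree? We show that it does. Our contributions are the following.
\begin{enumerate}
\item We attach to every real subvariety of a symmetric space a positive integer, its \emph{Riemannian Distance Degree}, and prove that it is the density of the complex critical points of the distance.
\item We give an intersection formula for it in $G(k,n)$, extending the description of the Euclidean Distance Degree as a sum of polar degrees.
\item We characterize the varieties whose nearest point problem is semialgebraic, and we apply this to all Schubert varieties.
\end{enumerate}

\subsection{Critical geodesics and normal flats}

Throughout, $M$ is a compact symmetric space with a rational metric, or its noncompact dual (Section~\ref{sec:sym}). Examples are Grassmannians, spheres, compact simple Lie groups, and the cone of positive definite matrices, with their standard metrics. We write $\MC=G/K$ for the complexification and $\fg$ for the Lie algebra of $G$. Tangent vectors at $x\in\MC$ are identified with elements $\xi\in\fg$, in such a way that the geodesics are the curves $t\mapsto e^{t\xi}x$. For $G(k,n)$ we always assume $k\le n-k$.

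A \emph{real variety} is an irreducible closed subvariety $X\subsetneq\MC$ in which $X\cap M$ is Zariski dense. It may have any codimension and any singularities. Let $\nu X$ be the complex normal bundle of its smooth locus $X_{\rm reg}$. The \emph{critical geodesics} for $y\in \MC$ are the elements of
\[
\Crit(X,y):=\{(x,\xi)\in\nu X \mid e^{\xi}x=y\}.
\]
We call $x$ the \emph{foot} of $(x,\xi)$. By the Gauss lemma, these are the critical equations on $X_{\rm reg}$ for the multivalued holomorphic continuation of the squared distance from $y$, and the critical value is $\langle\xi,\xi\rangle$ up to sign. The points counted in \cite{LR} are feet of real, length minimizing critical geodesics.

Every tangent vector has \emph{singular values}. They form a point of $\fa/W$, where $\fa$ is a Cartan subspace and $W$ is the Weyl group. The closed geodesics through the base point that are tangent to $\fa$ form a lattice $\Gamma\subset\fa$. For $G(k,n)$ we have $\fa=\C^k$ and $\Gamma=\pi\Z^k$, and the singular values are those of an $(n-k)\times k$ matrix, up to signs. Our first result says that the singular values of the normal vectors of a variety satisfy only linear relations with integer coefficients.

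\begin{theorem}\label{thm:rational}
Let $X$ be a real variety. There is a nonzero linear subspace $\fb\subseteq\fa$, spanned by elements of $\Gamma$ and unique up to $W$, whose image in $\fa/W$ is the Zariski closure of the set of singular values of the vectors in $\nu X$.
\end{theorem}

Put $\rho=\rho(X):=\dim\fb$. It follows that the geodesic of a general normal vector $(x,\xi)$ lies in a flat algebraic torus $F(x,\xi)\subseteq\MC$ of dimension $\rho$, which we call its \emph{normal flat} (Section~\ref{sec:flats}). The closed geodesics of this torus through a given point are counted by
\[
c_X(T):=\#\{\gamma\in\Gamma\cap\fb \mid |\gamma|\le T\},
\]
which grows like a constant times $T^\rho$.

\subsection{The Riemannian Distance Degree}

We replace the transcendental condition $e^\xi x=y$ by the algebraic condition $y\in F(x,\xi)$. This leaves $\rho$ degrees of freedom, which we remove by linear equations.

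\begin{definition}\label{def:RDD}
The \emph{Riemannian Distance Degree} $\RDD(X)$ is the number of normal vectors $(x,\xi)$ such that
\[
y\in F(x,\xi)\qquad\text{and}\qquad \xi\in\cA ,
\]
where $y\in\MC$ is a general point and $\cA\subset\fg$ is a general affine subspace of codimension $\rho$.
\end{definition}

The following is our main result. The word \emph{generic} is defined in Section~\ref{sec:generic}; almost every point of $M$ is generic.

\begin{theorem}\label{thm:main}
For every real variety $X$, the number $\RDD(X)$ is a well defined positive integer. For generic $y\in\MC$, as $T\to\infty$,
\[
\#\bigl\{(x,\xi)\in\Crit(X,y) \bigm| |\langle\xi,\xi\rangle|\le T^2\bigr\}=\bigl(\RDD(X)+o(1)\bigr)\,c_X(T).
\]
\end{theorem}

In particular, the density of the complex critical points does not depend on the data, and $\RDD(X)$ bounds the density of the real ones. On spheres and projective spaces $\RDD$ is the Euclidean Distance Degree, and on tori it is the Maximum Likelihood Degree (Example~\ref{ex:EDML}). These two invariants are thus the rank one case and the flat case of a single one.

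Two ideas in the proof come from earlier work. The torus action that moves a tangent vector along its flat is the one used by Knop \cite{Knop} to integrate invariant collective motion. Solutions of exponential equations near large lattice points were constructed by Brownawell and Masser \cite{BM}; see also \cite{AKM}. What is specific to our setting is that $\nu X$ is Lagrangian. This gives the rationality of $\fb$, makes the density an integer, and excludes solutions far from the real directions.

\subsection{Subvarieties of the Grassmannian}

Let $\Gr(j,n)$ denote the complex Grassmannian. A covector at $\bE\in\Gr(j,n)$ is an $n\times n$ matrix $u$ with $\im u\subseteq\bE\subseteq\ker u$. For a real variety $X$ in $G(k,n)$, let $j$ be the largest rank of a conormal vector. This is the \emph{conormal rank} of $X$, studied in \cite{Pratt}; see also \cite{KM}. Let
\[
\Con(X)\subset\PP(T^*\Gr(j,n))
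\]
be the closure of the set of pairs $(\im u,[u])$, with $u$ conormal to $X$ of rank $j$. If $j=k$, it is the usual conormal variety. Let $a_1,\dots,a_j$ be the Chern roots of the dual tautological bundle of $\Gr(j,n)$, and put $\zeta=c_1(\cO(1))$ and $b_p=\zeta-a_p$. For $m\ge j$ define the polynomial
\[
\Theta_m:=\frac{1}{\prod_{p<q}(a_qb_q-a_pb_p)}\,
\det\left(\frac{a_p^{\,m+j-q}-b_p^{\,m+j-q}}{a_p-b_p}\right)_{1\le p,q\le j}.
\]

\begin{theorem}\label{thm:formula}
Let $X$ be a real variety of conormal rank $j$ in $G(k,n)$. For general $g\in GL_n(\R)$ we have $\rho(gX)=j$ and
\[
\RDD(gX)=\int_{\Con(X)}\zeta^{\,j-1}\,\Theta_k\,\Theta_{n-k}.
\]
If $\rho(X)=j$, then this integral is an upper bound for $\RDD(X)$.
\end{theorem}

For $k=1$ the integrand is $\sum_i a_1^ib_1^{n-2-i}$, and we recover the sum of the polar degrees \cite[Theorem 5.4]{DHOST}. For a general hypersurface of degree $d$ in $G(k,2k)$ or $G(k,2k+1)$ we obtain (Corollary~\ref{cor:hyp})
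\[
\RDD(X)=d^{\,k(n-k)}\deg\Gr(k,n).
\]

\subsection{Semialgebraicity and Schubert varieties}

The paper \cite{LR} contains one family of hypersurfaces with transcendental critical equations, and one family of Schubert varieties whose nearest points are given by a singular value decomposition. The next theorem separates the two behaviors in general.

\begin{theorem}\label{thm:alg}
For a real variety $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] On some nonempty open subset of $M$, the nearest point of $X\cap M$ is unique, lies in $X_{\rm reg}$, and is a semialgebraic function of the data.
\item[(b)] For general $(x,\xi)\in\nu X$, the whole flat $F(x,\xi)$ is orthogonal to $X$ at $x$.
\item[(c)] For generic $y\in\MC$, the critical geodesics have finitely many feet.
\end{enumerate}
In this case there are exactly $\RDD(X)$ feet for generic $y$. Hence, if $M=G(k,n)$, then $\GDC(X)\le\RDD(X)$.
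\end{theorem}

A hypersurface satisfies (b) if and only if $\rho(X)=1$. So the nearest point map of a general hypersurface in $G(k,n)$, $k\geq2$, is nowhere semialgebraic.

The Schubert varieties with a rectangular Young diagram are those of the form
\[
\Omega_s(\bV):=\{\bE \mid \dim(\bE\cap\bV)\ge s+\max(0,k+\dim\bV-n)\},
\]
where $\bV\subset\R^n$ is a subspace and $1\le s\le q:=\min(k,\dim\bV,n-\dim\bV)$.

\begin{theorem}\label{thm:schubert}
A Schubert variety in $G(k,n)$ satisfies the conditions of Theorem~\ref{thm:alg} if and only if its Young diagram is a rectangle. Moreover,
\[
\GDC(\Omega_s(\bV))=\RDD(\Omega_s(\bV))=\binom qs .
\]
\end{theorem}

For $\dim\bV=k$, the Eckart--Young construction of \cite{LR} gives $\binom ks$ critical points, and further critical points off the cut locus were expected there. Theorem~\ref{thm:schubert} shows that there are none. Its proof also answers the question, raised in \cite{LR}, of why the exponential map does not distort these points (Remark~\ref{rem:why}).

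\section{Preliminaries}

\subsection{Symmetric spaces and their complexification}\label{sec:sym}

Our references are \cite{Hel,KR}. Let $U$ be a compact connected Lie group with an involution, and let $U_0$ be an open subgroup of the fixed group. Let $\langle\cdot,\cdot\rangle$ be an inner product on the Lie algebra of $U$ that is invariant under $U$ and under the involution. Write $\fk_\R\oplus\fp_\R$ for the eigenspace decomposition, and let $\fa_\R\subseteq\fp_\R$ be a maximal abelian subspace.

We denote the complexifications by $G$, $K$, $\fk$, $\fp$, $\fa$, and extend $\langle\cdot,\cdot\rangle$ bilinearly. Then $\MC=G/K$ is a smooth irreducible affine variety, with base point $o$ and dimension $N:=\dim\fp$. The space $M$ is either $U\cdot o$ with metric $\langle\cdot,\cdot\rangle$, or $\exp(i\fp_\R)\cdot o$ with metric $-\langle\cdot,\cdot\rangle$. Points and tangent vectors of $M$ are called \emph{real}.

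The set $\Gamma=\{\eta\in\fa\mid e^\eta\in K\}$ is a lattice in $\fa_\R$. A subspace of $\fa$ is \emph{rational} if it is spanned by elements of $\Gamma$. The rational subspaces are the Lie algebras of the algebraic subgroups of the torus $\exp\fa$. We assume that the metric is \emph{rational}, that is, a nonzero multiple of $\langle\cdot,\cdot\rangle$ takes rational values on $\Gamma$. Then orthogonal complements of rational subspaces are rational.

For $x=go$ we identify $T_x\MC$ with $\fp_x:=\Ad_g\fp$. The Weyl group $W=N_K(\fa)/Z_K(\fa)$ is finite and has representatives in $U_0$. We use the following facts from \cite{KR}.
\begin{itemize}
\item Restriction identifies $\C[\fp]^K$ with $\C[\fa]^W$. This gives a morphism $\sigma:\fp\to\fa/W$.
\item Every fiber of $\sigma$ is a finite union of $K$--orbits, and $\dim K\xi=\frac12\dim G\xi$ for $\xi\in\fp$.
\end{itemize}
The map $\sigma$ extends to a $G$--invariant morphism $\sigma:T\MC\to\fa/W$. This is the singular value map. Define
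\[
\Phi:G\times\fa\longrightarrow T\MC,\qquad \Phi(g,H)=(go,\Ad_gH).
\]
Every real tangent vector has the form $\Phi(g,H)$, where $g$ preserves $M$ and $H$ lies in $\fa_\R$ (in $i\fa_\R$ in the noncompact case).

Let $\lambda=\langle\xi,dx\rangle$ be the Liouville form on $T\MC$, and let $\omega=d\lambda$. Then $\Phi^*\lambda=\langle H,g^{-1}dg\rangle$. For $\eta\in\fa$, let $R_\eta$ be the vector field with flow $(g,H)\mapsto(ge^{t\eta},H)$. It preserves $\Phi^*\lambda$, and $\Phi^*\lambda(R_\eta)=\langle H,\eta\rangle$. Cartan's formula gives
\begin{equation}\label{eq:ham}
\Phi^*\omega(R_\eta,\cdot)=-\langle dH,\eta\rangle .
\end{equation}

If $X$ is a real variety, then $\nu X$ is smooth and irreducible of dimension $N$, and $\lambda$ vanishes on it. In particular it is Lagrangian. Its real vectors form a totally real submanifold of dimension $N$, so they are Zariski dense.

\subsection{The Grassmannian}\label{sec:grass}

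For $M=G(k,n)$ we take $G=SO_n(\C)$ and $\langle\xi,\xi'\rangle=-\frac12\operatorname{tr}(\xi\xi')$. The variety $\MC$ consists of the planes $\bE\in\Gr(k,n)$ with $\bE\cap\bE^\perp=0$. The space $\fp_\bE$ consists of the skew-symmetric matrices that anticommute with the reflection $r_\bE$ in $\bE$. At $o=\operatorname{span}(e_1,\dots,e_k)$ we take for $\fa$ the span of the infinitesimal rotations
\[
J_p=e_{k+p}e_p^\top-e_pe_{k+p}^\top,\qquad p=1,\dots,k.
\]
The moment map for the action of $G$ on $T^*\Gr(i,n)$ is
\[
(\bE,u)\longmapsto\xi(u):=u^\top-u.
\]
For $\bE\in\MC$, it is the identification of $T^*_\bE\MC$ with $\fp_\bE$ given by the metric.

\subsection{Genericity and o--minimality}\label{sec:generic}

\emph{General} means ``in a dense Zariski open set''. \emph{Generic} means ``outside a countable union of locally closed complex submanifolds of positive codimension''. Such a union in $\MC$ meets $M$ in a set of measure zero. A generic point is a regular value of any given holomorphic map, and it is not in the image if the source has smaller dimension.

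\emph{Definable} refers to the o--minimal structure $\R_{\rm an,exp}$. We use three standard properties \cite{vdDM}. The fibers of a definable map have a uniformly bounded number of connected components. A definable family of nonempty sets has a definable section. A definable function of one variable is $C^1$ and monotone near $+\infty$.

\section{The Riemannian Distance Degree}

In this section $X$ is a fixed real variety.

\subsection{The singular values of normal vectors}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $Z$ be an irreducible component of the preimage in $\fa$ of $\overline{\sigma(\nu X)}$. It is a cone, it is unique up to $W$, and it is nonzero because $X$ has nonzero real normal vectors. We must show that it is a rational linear subspace.

The closure $C$ of $\Phi(G\times Z)$ contains the real normal vectors, hence all of $\overline{\nu X}$. By generic smoothness and $G$--equivariance, there is a dense open set $Z^\circ\subseteq Z_{\rm reg}$ such that $\Phi:G\times Z^\circ\to C_{\rm reg}$ is a smooth morphism. Let $P$ and $P'$ be the preimages of $\overline{\nu X}$ and $\nu X$ under this morphism. Then $P'$ is smooth and dense in $P$, and at each $p\in P'$
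\[
T_pP'=(d\Phi)^{-1}(T\nu X),\qquad d\Phi(T_pP')=T\nu X .
\]
Each component of $P'$ dominates $\nu X$, and therefore dominates $Z$. After shrinking $Z^\circ$, the projection $P'\to Z^\circ$ is a surjective submersion.

Let $p=(g,H)\in P'$ and $\eta\in\fa$. Since $\nu X$ is Lagrangian, $d\Phi(R_\eta)$ is tangent to $\nu X$ if and only if it is $\omega$--orthogonal to $T\nu X$. By \eqref{eq:ham},
\begin{equation}\label{eq:tangent}
R_\eta\in T_pP'\iff \eta\perp T_HZ .
\end{equation}
Let $\eta(H)$ be a local holomorphic section of $(TZ^\circ)^\perp$. By \eqref{eq:tangent}, the field $R_{\eta(H)}$ is tangent to $P'$. So its flow $(g,H)\mapsto(ge^{t\eta(H)},H)$ preserves the closed set $P$. Hence the fiber $P_H\subset G$ is invariant under right multiplication by $\exp((T_HZ)^\perp)$.

The stabilizer of $P_H$ in $\exp\fa$ is an algebraic subgroup. Its Lie algebra contains $(T_HZ)^\perp$, and by \eqref{eq:tangent} it is no larger. Thus $T_HZ$ is rational for every $H\in Z^\circ$. There are countably many rational subspaces and $Z^\circ$ is connected, so $T_HZ$ is a constant subspace $\fb$. Since $Z$ is a cone, $Z=\fb$.
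\end{proof}

\subsection{Normal flats}\label{sec:flats}

Put $\fb_\R=\fb\cap\fa_\R$ and $\Gamma_\fb=\Gamma\cap\fb$. The algebraic torus $\TT:=\fb/\Gamma_\fb$ is identified with $\exp(\fb)\cdot o\subseteq\MC$. Let $K_\fb$ be the pointwise stabilizer of $\fb$ in $K$, and put $W_\fb=N_K(\fb)/K_\fb$.

Let $\fb^\circ$ be the set of nonzero $H\in\fb$ with two properties: $H$ has the same centralizer in $\fg$ as $\fb$, and every $w\in W$ with $wH\in\fb$ preserves $\fb$. It is the complement of finitely many proper subspaces. Centralizers in $G$ of semisimple elements of $\fg$ are connected, so the stabilizer in $K$ of any $H\in\fb^\circ$ is $K_\fb$. Also, $K$--conjugate elements of $\fa$ are $W$--conjugate. It follows that $W_\fb$ is finite, and that the nonempty fibers of
\[
\Phi:G/K_\fb\times\fb^\circ\longrightarrow T\MC
\]
are the orbits of the free action $w\cdot(g,H)=(gw^{-1},wH)$ of $W_\fb$.

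A point $(g,H)$ of the fiber over $(x,\xi)$ is called a \emph{frame} of $(x,\xi)$. If $(x,\xi)$ has a frame, we set
\[
F(x,\xi):=g\cdot\TT,\qquad \ff(x,\xi):=\Ad_g\fb=T_xF(x,\xi).
\]
These do not depend on the frame. If $H$ lies in no proper rational subspace of $\fb$, then the geodesic $e^{t\xi}x$ is Zariski dense in $F(x,\xi)$.

By Theorem~\ref{thm:rational} and the density of real vectors, a general normal vector has a frame. Choose a dense open conic subset $\Lambda\subseteq\nu X$ whose frames form an unramified covering $\widetilde\Lambda\to\Lambda$, and put
\[
\cV:=\widetilde\Lambda\times\TT .
\]
This is a smooth variety of pure dimension $N+\rho$. The group $W_\fb$ acts freely on it and permutes its components transitively. The group $\C^*$ acts by scaling $H$. For $(g,H,\tau)\in\cV$ we write
\[
x=go,\qquad \xi=\Ad_gH,\qquad y=g\tau .
\]
Locally $\tau=e^\eta o$ with $\eta\in\fb$, and $d\eta$ is a global $\fb$--valued form on $\TT$. Its coordinates are logarithmic differentials of characters. Since $(y,\xi)=\Phi(ge^\eta,H)$, we have $\xi\in\fp_y$. Since $\langle H,g^{-1}dg\rangle=0$ on $\widetilde\Lambda$, we obtain the identity
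\begin{equation}\label{eq:key}
\langle\xi,dy\rangle=\langle H,d\eta\rangle\qquad\text{on }\cV .
\end{equation}

\begin{lemma}\label{lem:dominant}
The map $\Psi=(y,H):\cV\to\MC\times\fb$ is dominant on every component.
\end{lemma}

\begin{proof}
Source and target have the same dimension, and $\Psi$ is $W_\fb$--equivariant. So it suffices to find one point where $d\Psi$ is injective. Take a real vector $(x,\xi)\in\Lambda$ with a frame $(g,H)$ at which $dH:T\widetilde\Lambda\to\fb$ is onto. Identify the tangent space of $T\MC$ at $(x,\xi)$ with the space of complex Jacobi fields along the geodesic $e^{t\xi}x$, $t\in\R$.

Let $\mathcal J_0\subset T\Lambda$ be the kernel of $dH$; it has dimension $N-\rho$. Let $\mathcal J_1=\{d\Phi(R_\eta)\mid\eta\in\fb\}$. By \eqref{eq:ham}, the space $\mathcal J_1$ is isotropic and $\omega$--orthogonal to $\mathcal J_0$. The same formula shows that $d\Phi(R_\eta)\notin T\Lambda$ for $0\neq\eta\in\fb$, because $\langle\cdot,\cdot\rangle$ is nondegenerate on $\fb$. Hence $\mathcal J=\mathcal J_0\oplus\mathcal J_1$ is Lagrangian. Both summands are complexifications of spaces of real Jacobi fields, since $H$ takes values in $\fb_\R$, or in $i\fb_\R$, on real vectors.

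The kernel of $d\Psi$ at $(g,H,e^{tH}o)$ is isomorphic to $\{J\in\mathcal J\mid J(t)=0\}$. The focal times of a Lagrangian space of Jacobi fields along a Riemannian geodesic are isolated. So this kernel vanishes for some real $t$.
\end{proof}

Let $D\ge1$ be the degree of $\Psi$. For general $y$, the fiber $\cV_y$ of $\cV\to\MC$ is smooth of pure dimension $\rho$. The map $H:\cV_y\to\fb$ is dominant on every component and has degree $D$.

\subsection{The degree}

We now show that $D$ is divisible by $|W_\fb|$. The obstruction would be a nonzero limit of vectors $\xi$ whose singular values all vanish.

\begin{lemma}\label{lem:nilpotent}
For general $y$, the closure of $\xi(\cV_y)$ in $\fp_y$ contains no nonzero vector with $\sigma=0$.
\end{lemma}

\begin{proof}
By resolution of singularities, $\cV$ is a dense open subset of a smooth variety $\overline\cV$ with two properties: the map $(y,\xi)$ extends to a proper morphism $\overline\cV\to T\MC$, and the locus $\{\sigma(y,\xi)=0\}$ is a divisor or is empty. The map $H$ is integral over $\sigma$, so it is regular on $\overline\cV$, and it vanishes on this divisor.

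Suppose that the lemma fails. By properness, the divisor has a component $\Delta$ that dominates $\MC$ and on which $\xi$ is not identically zero. Let $z=0$ be a local equation of $\Delta$ at a general point. There every character of $\TT$ is a power of $z$ times a unit. So $d\eta=c\,dz/z+\beta$, where $c\in\fb$ is constant and $\beta$ is regular. Since $H/z$ is regular, the form
\[
\langle H,d\eta\rangle=\langle H/z,c\rangle\,dz+\langle H,\beta\rangle
\]
pulls back to zero on $\Delta$. By \eqref{eq:key}, so does $\langle\xi,dy\rangle$. But $y|_\Delta$ is a submersion at a general point, so $\xi=0$ on $\Delta$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:degree}
The number in Definition~\ref{def:RDD} equals $D/|W_\fb|$. It is the same whether we count vectors in $\Lambda$ or all vectors in $\overline{\nu X}$ that have a frame.
\end{proposition}

\begin{proof}
Fix a general $y$, and let $S$ be the integral closure of $\C[H]$ in the ring of regular functions on $\cV_y$. It is graded by the $\C^*$--action, and it is a finite $\C[H]$--module of rank $D$.

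By Lemma~\ref{lem:nilpotent}, the homogeneous map $\sigma$ is finite on the cone $\overline{\xi(\cV_y)}$. So the coordinates of $\xi$ belong to $S$, and they have degree one. Conversely, $H$ is integral over $\C[\xi]$. By Noether normalization, $S$ is finite over $\C[\ell_1(\xi),\dots,\ell_\rho(\xi)]$ for general linear forms $\ell_i$ on $\fg$.

A finite graded module over a polynomial ring in $\rho$ variables of degree one has rank $\lim_{t\to1}(1-t)^\rho h(t)$, where $h$ is its Hilbert series. Hence $S$ also has rank $D$ over $\C[\ell_1(\xi),\dots,\ell_\rho(\xi)]$. So exactly $D$ points of $\cV_y$ satisfy $\xi\in\cA$, for general $\cA$. The group $W_\fb$ acts freely on them, and its orbits are the vectors of $\Lambda$ counted in Definition~\ref{def:RDD}.

Finally, the triples $(g,H,\tau)$ lying over $\overline{\nu X}\setminus\Lambda$ form a set of dimension less than $N+\rho$. They contribute nothing for general $y$ and $\cA$.
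\end{proof}

\begin{example}\label{ex:EDML}
Let $M=S^{n-1}$. Then $\rho=1$, and the normal flats are the complex great circles normal to $X$. Such a circle joins $x$ to a general $y$ exactly when $y\perp T_xX$. So $\RDD(X)$ is the Euclidean Distance Degree of $X\subset\R^n$. For $M=G(1,n)$ we get in the same way that of the affine cone over $X$.

Let $M=\R^r_{>0}$, with the Euclidean metric in logarithmic coordinates, so that $\MC=(\C^*)^r$. By the proof of Theorem~\ref{thm:rational}, $X$ is invariant under $\exp(\fb^\perp)$. If no subtorus of positive dimension preserves $X$, then $\fb=\fa$ and the only normal flat is $\MC$. In this case $\RDD(X)$ counts the critical points of $\prod x_i^{\xi_i}$ on $X_{\rm reg}$ for general $\xi$. This is the Maximum Likelihood Degree \cite{Huh}.
\end{example}

\subsection{Counting critical geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemma~\ref{lem:dominant} and Proposition~\ref{prop:degree}. A generic $y$ is a regular value of the normal exponential map $\nu X\to\MC$, and it is not in the image of $\nu X\setminus\Lambda$. Then $\Crit(X,y)$ is a discrete subset of $\Lambda$. It is covered $|W_\fb|$ to one by the discrete set
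\[
\cS:=\{(g,H,\tau)\in\cV_y\mid \tau=H \bmod\Gamma_\fb\},
\]
and $\langle\xi,\xi\rangle=\langle H,H\rangle$. We must show that $\cS$ has $(D+o(1))c_X(T)$ points with $|\langle H,H\rangle|\le T^2$. Real and imaginary parts are taken with respect to $\fb_\R$.

\smallskip
\emph{First step: a uniform bound on each branch.}
Let $Q\subset\fb_\R$ be a half-open fundamental parallelepiped for $\Gamma_\fb$. The inverse $\mathrm{Log}:\TT\to Q+i\fb_\R$ of the projection is definable. The set $\cS$ is the union of the fibers over $\Gamma_\fb$ of the definable map $H-\mathrm{Log}\,\tau:\cV_y\to\fb$. These fibers are discrete, so there is a constant $C_0$ with
\begin{equation}\label{eq:uniform}
\#\{p\in\cS\mid \Re H(p)\in\gamma+Q\}\le C_0\qquad\text{for all }\gamma\in\Gamma_\fb .
\end{equation}

\emph{Second step: long solutions are almost real.}
We claim that there is a constant $C_1$ with
\begin{equation}\label{eq:imag}
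|\Im H|^2\le|\Re H|+C_1
\end{equation}
on the definable set $\{p\in\cV_y\mid\Im H=\Im\mathrm{Log}\,\tau\}$, which contains $\cS$. If not, this set contains a definable curve $p(t)$ along which $|\Im H|^2-|\Re H|\to+\infty$ as $t\to\infty$. Write
\[
H=v+iw,\qquad \mathrm{Log}\,\tau=u+iw
\]
along the curve. For large $t$, the curve and these functions are $C^1$, and $|v|\le|w|^2$. Also $|w|\to\infty$. The coordinates of $u$ are bounded and eventually monotone, so $|u'|$ is integrable near $+\infty$.

Since $y$ is constant, \eqref{eq:key} gives $\langle v+iw,u'+iw'\rangle=0$. The real part of this equation yields
\[
\langle w,w'\rangle=\langle v,u'\rangle\le|w|^2\,|u'| .
\]
Thus $(\log|w|)'\le|u'|$, and $|w|$ is bounded. This contradiction proves \eqref{eq:imag}.

By \eqref{eq:imag}, we have $|\langle H,H\rangle|^{1/2}=|\Re H|+O(1)$ on $\cS$. By \eqref{eq:uniform}, the set to be counted is therefore finite. Moreover, we may count the points with $|\Re H|\le T$ instead, at the cost of an error $O(T^{\rho-1})$.

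\smallskip
\emph{Third step: solutions in a general direction.}
There is a nonzero homogeneous polynomial $f$ on $\fb$ such that $H:\cV_y\to\fb$ is an unramified covering of degree $D$ over $\{f\ne0\}$. Let $e\in\fb_\R$ be a unit vector with $f(e)\ne0$, and let $O\subset\fb$ be a small complex ball around $e$. The covering is trivial over the convex cone $\R_{>0}O$.

On each of the $D$ sheets we can write $\tau=\eta(H)\bmod\Gamma_\fb$, where $\eta$ is holomorphic and invariant under positive scaling. After shrinking $O$, there is a constant $C_2$ with
\[
|\eta|\le C_2,\qquad \|d\eta\|\le C_2/|H| .
\]
The points of $\cS$ on the sheet are the solutions of
\begin{equation}\label{eq:fixed}
H=\gamma+\eta(H),\qquad\gamma\in\Gamma_\fb .
\end{equation}
Suppose that $\gamma/|\gamma|$ lies in a fixed compact subset of $O$ and that $|\gamma|$ is large. Then $H\mapsto\gamma+\eta(H)$ is a contraction of the closed ball of radius $C_2$ around $\gamma$. So \eqref{eq:fixed} has exactly one solution for this $\gamma$.

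Let $\Sigma$ be a Jordan measurable subset of the unit sphere of $\fb_\R$ whose closure lies in $O$. By \eqref{eq:uniform} and \eqref{eq:imag}, all but finitely many points of $\cS$ with $\Re H\in\R_{>0}\Sigma$ lie on the $D$ sheets. Hence the number of these points with $|\Re H|\le T$ is
\[
\bigl(D\,\mu(\Sigma)+o(1)\bigr)\,c_X(T),
\]
where $\mu$ is the uniform probability measure on the sphere.

The zero set of $f$ on the sphere is compact and has measure zero. Given $\varepsilon>0$, we can therefore partition the sphere into finitely many sets $\Sigma$ as above and a Jordan measurable remainder of measure less than $\varepsilon$. By \eqref{eq:uniform}, the remainder contributes at most $(C_0\varepsilon+o(1))c_X(T)$ points. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Semialgebraicity}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Condition (b) says that $\ff(x,\xi)\subseteq\nu_xX$. This is a Zariski closed condition on $\Lambda$.

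(b)$\Rightarrow$(c). If $(g,H,\tau)\in\cV_y$, then $(g,H',\tau)\in\cV_y$ for general $H'\in\fb$. So $\cV_y$ has $D$ components, and each is open in a set $\{g\}\times\fb\times\{\tau\}$. Each meets $\cS$, by the third step above. The group $W_\fb$ permutes the components freely, so they give exactly $\RDD(X)$ pairs $(x,F)$ of a foot and a normal flat.

For generic $y$, the value of $\tau$ on each component lies in no proper algebraic subgroup of $\TT$. The product of the geodesic symmetries at $y$ and $x$ acts on $F$ as translation by $\tau^2$. So $F$ is the Zariski closure of the orbit of $x$ under this product, and it is determined by $x$ and $y$. Hence there are exactly $\RDD(X)$ feet.

(c)$\Rightarrow$(a). On each sheet in the third step above, $x$ is a holomorphic function of $H$ that is invariant under positive scaling. The directions of the solutions of \eqref{eq:fixed} accumulate at every real direction in $O$. If there are finitely many feet, then $x$ is constant on the real points of the cone $\R_{>0}O$, hence on the sheet. Every component of $\cV_y$ contains a sheet, so $x$ is constant on each component.

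It follows that the closure of the image of $(y,x):\cV\to\MC\times X$ has dimension $N$. Near a point of $X_{\rm reg}\cap M$ the nearest point map is analytic, and its graph lies in this closure. So it is semialgebraic on a small neighborhood.

(a)$\Rightarrow$(b). After shrinking its domain, the nearest point map $\mathrm{pr}$ is analytic and algebraic. The equation $\mathrm{pr}(e^\xi x)=x$ defines an analytic subset of an open set in the real normal bundle. Its image under the exponential map is the whole domain of $\mathrm{pr}$. So it has positive measure, and it contains a nonempty open set.

Almost every point $(x,\xi)$ of this open set has the following properties. It lies in $\Lambda$. It has a frame $(g,H)$ with $H$ in no proper rational subspace of $\fb$. Both $\exp_x$ and the normal exponential map are local biholomorphisms at this point. The last property holds because both maps are nondegenerate along the real zero section, and $\nu X$ is connected.

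Near $y=e^\xi x$, the map $\mathrm{pr}$ extends to an algebraic holomorphic germ, which is the foot of the local inverse of the normal exponential map. Its restriction to $F(x,\xi)$ is algebraic, and it is constant along the geodesic. The geodesic germ is Zariski dense in $F(x,\xi)$, whereas the zero set of a nonzero algebraic germ lies in an algebraic hypersurface. So $\mathrm{pr}$ is constant on $F(x,\xi)$ near $y$.

Therefore, for $\xi'\in\ff(x,\xi)$ near $\xi$, there is $\xi''\in\nu_xX$ near $\xi$ with $\exp_x\xi'=\exp_x\xi''$. By local injectivity, $\xi'=\xi''$. This proves (b) on a Zariski dense subset of $\Lambda$, hence on $\Lambda$.

Finally, the number of real critical points off the cut locus is a definable function of the data. So $\GDC(X)$ is attained on an open subset of $M$, and hence at a generic point. There each of these critical points is one of the $\RDD(X)$ feet.
\end{proof}

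\begin{remark}
Without the conditions of Theorem~\ref{thm:alg}, the degree bounds real critical geodesics only in the asymptotic sense of Theorem~\ref{thm:main}. For example, the line $x_1+x_2=1$ in $\R^2_{>0}$ has degree one, but the distance from $(\varepsilon,\varepsilon)$ has at least three critical points on it when $\varepsilon$ is small. We do not claim that $\GDC(X)\le\RDD(X)$ for every $X$.
\end{remark}

\section{The degree of subvarieties of the Grassmannian}

We now prove Theorem~\ref{thm:formula}, using the notation of Section~\ref{sec:grass}. For $1\le i\le k$, put $N_i=i(n-i)$, and let $\cO_i$ be the set of $n\times n$ matrices of rank $i$ with $u^2=0$. This is a $GL_n$--orbit of dimension $2N_i$. The map $u\mapsto(\im u,u)$ identifies it with an open subset of $T^*\Gr(i,n)$.

Let $X$ be a real variety of conormal rank $j$. Let $\mathcal X\subset T^*\Gr(k,n)$ be the closure of its conormal bundle, and let $Y$ be the image of $\mathcal X$ under $(\bE,u)\mapsto u$. Then $Y$ is an irreducible closed cone, and $\Con(X)$ is the closure of $\PP(Y\cap\cO_j)$.

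\subsection{Conormal matrices}

\begin{lemma}\label{lem:conormal}
We have $\dim(Y\cap\cO_i)\le N_i$ for all $i$, with equality for $i=j$. If $u\in Y\cap\cO_j$, then $(\bE,u)\in\mathcal X$ for every $k$--plane $\bE$ with $\im u\subseteq\bE\subseteq\ker u$.
\end{lemma}

\begin{proof}
The covectors of rank $i$ form one $GL_n$--orbit in $T^*\Gr(k,n)$. It fibers over $\cO_i$ with fiber $\Gr(k-i,n-2i)$, which has dimension $N-N_i$. On this orbit, the symplectic form is the pullback of the Kirillov--Kostant form of $\cO_i$. Subvarieties of the Lagrangian variety $\mathcal X$ are isotropic \cite[Section 1.3]{CG}. So $Y\cap\cO_i$ is isotropic, and its dimension is at most $N_i$.

The preimage of $Y\cap\cO_j$ is irreducible of dimension at most $N$, and it contains a dense subset of $\mathcal X$. So it has dimension $N$ and lies in $\mathcal X$.
\end{proof}

Call $u\in\cO_j$ \emph{regular} if $\xi=\xi(u)$ has $2j$ distinct nonzero eigenvalues. Since $\operatorname{rank}\xi\le2j$, the matrix $\xi$ is then semisimple, and
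\[
\im\xi=\im u\oplus\im u^\top,\qquad \ker\xi=\ker u\cap\ker u^\top .
\]
The radical of $\im u$ lies in $\im\xi\cap\ker\xi=0$, so $\im u$ is nondegenerate.

The space $\C^n$ is the orthogonal sum of $\ker\xi$ and $j$ planes $\Pi_1,\dots,\Pi_j$, the other eigenspaces of $\xi^2$. Consider a nondegenerate subspace whose reflection anticommutes with $\xi$. It is the sum of its intersection with $\ker\xi$ and of one nonisotropic line in each $\Pi_p$.

If $\rho(X)=j$, we may take $\fb=\operatorname{span}(J_1,\dots,J_j)$. The flat $F(\bE,\xi)$ is then obtained by rotating the lines $\bE\cap\Pi_p$ inside the planes $\Pi_p$. Let $\bL\in\MC$, and let $u\in Y$ be regular with $\xi\in\fp_\bL$. By Lemma~\ref{lem:conormal}, there is exactly one $\bE\in\MC$ with $(\bE,u)\in\mathcal X$ and $\bL\in F(\bE,\xi)$, namely $\bE=\im u\oplus(\bL\cap\ker\xi)$. So Proposition~\ref{prop:degree} gives
\begin{equation}\label{eq:count}
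\RDD(X)=\#\{[u]\in\PP(Y)\mid u\text{ regular},\ \xi(u)\in\fp_\bL,\ \ell_1(\xi(u))=\dots=\ell_{j-1}(\xi(u))=0\}
\end{equation}
for general $\bL$ and general linear forms $\ell_p$.

\subsection{The class of the data condition}

Fix $\bL=\operatorname{span}(e_1,\dots,e_k)$, and for $i\le k$ put
\[
\cC_i:=\{(\bE,u)\in T^*\Gr(i,n)\mid\xi(u)\in\fp_\bL\}.
\]
The next lemma uses a standard dimension count for moment maps; compare \cite{FGT}.

\begin{lemma}\label{lem:fibers}
The fibers of $\sigma\circ\xi:\cC_i\to\fa/W$ have dimension at most $N_i$. Consequently $\dim\cC_i\le N_i+i$.
\end{lemma}

\begin{proof}
Let $\xi_0\in\fp_\bL$, and let $d(\xi_0)$ be the dimension of the fiber over $\xi_0$ of the moment map $\xi:T^*\Gr(i,n)\to\fg$. Choose a Borel subgroup of $G$ whose Lie algebra contains $\xi_0$, and let $\mathfrak n$ be the nilradical of that Lie algebra.

The open $G$--orbit in $\Gr(i,n)$ is a symmetric space, so the Borel subgroup has an open orbit. It therefore has finitely many orbits \cite{Brion}. The set $\xi^{-1}(\xi_0+\mathfrak n)$ consists of the covectors with prescribed values on the vector fields of the Borel subgroup. Over a point of an orbit, it is either empty or an affine space whose dimension is the codimension of the orbit. Hence it has dimension at most $N_i$.

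By \cite[Theorem 3.3.7]{CG}, the set $G\xi_0\cap(\xi_0+\mathfrak n)$ is Lagrangian in $G\xi_0$. Therefore
\[
d(\xi_0)+\dim K\xi_0=d(\xi_0)+\tfrac12\dim G\xi_0\le N_i .
\]
A fiber of $\sigma$ is a finite union of $K$--orbits, which proves the first claim. The second follows because $\xi(u)$ has rank at most $2i$, so it has at most $i$ nonzero singular values.
\end{proof}

\begin{lemma}\label{lem:class}
The variety $\cC_j$ has pure dimension $N_j+j$, and its regular elements are dense. The class of $\PP(\cC_j)$ in $\PP(T^*\Gr(j,n))$ is $\Theta_k\Theta_{n-k}$.
\end{lemma}

\begin{proof}
Locally write $u=AB^\top$, where $A$ and $B$ are $n\times j$ matrices and the columns of $A$ are a basis of $\bE$. The rows of $(A\,|\,B)$ are $n$ vectors in the symplectic space $\C^{2j}$, and the entries of $\xi(u)$ are their symplectic products. So $\xi(u)\in\fp_\bL$ if and only if the first $k$ rows span an isotropic subspace and the last $n-k$ rows do too.

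For $m\ge j$, let $I_m\subseteq(\C^{2j})^m$ be the variety of $m$--tuples with isotropic span. It is the birational image of the bundle $\mathcal L^{\oplus m}$ over the Lagrangian Grassmannian, where $\mathcal L$ is the tautological bundle. Hence it is irreducible of codimension $mj-\binom{j+1}2$.

Locally, $\cC_j$ is the preimage of $I_k\times I_{n-k}$, which has codimension $N_j-j$. So every component of $\cC_j$ has dimension at least $N_j+j$. By Lemma~\ref{lem:fibers} equality holds, and the image of each component in $\fa/W$ has dimension $j$. Thus the regular elements are dense.

The regular elements are the $K$--translates of the pairs with
\[
\xi=\sum_{p\le j}H_pJ_p,\qquad \bE=\operatorname{span}\{\cos t_p\,e_p+\sin t_p\,e_{k+p}\mid p\le j\}.
\]
By the existence of principal vectors for a $j$--plane and $\bL$, every component of $\cC_j$ therefore dominates $\Gr(j,n)$. Where both blocks of $A$ have rank $j$, the variety $I_k\times I_{n-k}$ is a vector bundle over the space of matrices $A$: each block of $B$ is the corresponding block of $A$ times a symmetric matrix. There the scheme--theoretic preimage is given by equations linear in $u$, so it is a vector bundle over a dense open subset of $\Gr(j,n)$. Hence $\cC_j$ occurs with multiplicity one, and its class is the pullback of the class of $I_k\times I_{n-k}$.

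On $\PP(T^*\Gr(j,n))$, the rows of $(A\,|\,B)$ are sections of $\mathcal F=\mathcal E^*\oplus\mathcal E(1)$, where $\mathcal E$ is the tautological bundle. The bundle $\mathcal F$ has Chern roots $a_p,b_p$, and it carries a symplectic form with values in $\cO(1)$. The class of $I_m$ is the pushforward of $c_j(\mathcal F/\mathcal L)^m$ from the Lagrangian Grassmann bundle of $\mathcal F$.

We compute it by localization. The fixed points correspond to the choices $z_p\in\{a_p,b_p\}$ of the roots of $\mathcal F/\mathcal L$. The tangent weights are $z_p+z_q-\zeta$ for $p\le q$. So the class is
\[
\sum_{z}\frac{(z_1\cdots z_j)^m}{\prod_{p\le q}(z_p+z_q-\zeta)} .
\]
Multiply the numerator and the denominator of each term by $\prod_{p<q}(z_p-z_q)=\det(z_p^{\,j-q})$. We have
\[
(z_p-z_q)(z_p+z_q-\zeta)=a_qb_q-a_pb_p,\qquad 2z_p-\zeta=\pm(a_p-b_p),
\]
with the plus sign when $z_p=a_p$. By multilinearity of the determinant, the sum is $\Theta_m$.
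\end{proof}

\subsection{The intersection formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We have $\rho(gX)\le j$ for all $g$, and equality is a Zariski open condition on $g$. The group $GL_n(\R)$ is transitive on real covectors of rank $j$. So some translate of $X$ has a normal vector with $j$ singular values that are linearly independent over $\mathbb Q$. By Theorem~\ref{thm:rational}, this translate has $\rho=j$. Hence $\rho(gX)=j$ for general $g$.

Write $gY$ for the conjugate of $Y$ by $g$. We apply Kleiman's transversality theorem \cite{Kleiman} in each homogeneous space $\cO_i$, $1\le i\le j$. By Lemmas~\ref{lem:conormal}, \ref{lem:fibers} and \ref{lem:class}, the following hold for general $g$.
\begin{itemize}
\item The cone $gY\cap\cC_i\cap\cO_i$ has dimension at most $i$.
\item Its subset where $\sigma\circ\xi=0$ has dimension at most zero. This subset is conic and does not contain $0$, so it is empty.
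\item For $i=j$, outside a subset of dimension less than $j$, the intersection is transverse and consists of regular elements.
\end{itemize}
So the linear forms in $\xi(u)$ have no base point on the projective variety
\[
\{[u]\in\PP(gY)\mid\xi(u)\in\fp_\bL\},
\]
and the points of this variety that have lower rank, are not regular, or are not transverse form a set of dimension at most $j-2$. By Bertini's theorem, the intersection
\[
g\Con(X)\cap\PP(\cC_j)\cap\{\ell_1(\xi)=\dots=\ell_{j-1}(\xi)=0\}
\]
is finite and transverse, and it consists of regular elements. By Lemma~\ref{lem:class}, its cardinality is the integral in the statement.

Replacing $g$ by $h^{-1}g$, with $h\in G$ general, amounts to replacing $\bL$ by a general point. So this cardinality is $\RDD(gX)$, by \eqref{eq:count}.

Finally, suppose that $\rho(X)=j$. The points in \eqref{eq:count} are isolated points of an intersection of subvarieties of complementary dimensions in the smooth variety $\PP(\cO_j)$. They persist when $X$ and the forms $\ell_p$ are moved slightly. Hence $\RDD(X)\le\RDD(gX)$.
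\end{proof}

\begin{corollary}\label{cor:hyp}
Let $n\in\{2k,2k+1\}$ and $n\geq 3$. If $X$ has conormal rank $k$, then $\RDD(gX)=\deg\PP(Y)$ for general $g$. If $X$ is a general hypersurface of degree $d$ with real points, then
\[
\RDD(X)=d^{\,k(n-k)}\deg\Gr(k,n).
\]
\end{corollary}

\begin{proof}
For $j=k$ and $m\in\{k,k+1\}$, the variety $I_m$ has codimension $\binom m2$. It is cut out, with multiplicity one, by the $\binom m2$ symplectic products. These are sections of $\cO(1)$, so $\Theta_m=\zeta^{\binom m2}$. The integrand in Theorem~\ref{thm:formula} is therefore $\zeta^{N-1}$, which gives the first claim.

Forms of degree $d$ generate all $1$--jets. So a general hypersurface of degree $d$ is smooth and has conormal rank $k$. Then $\Con(X)$ is isomorphic to the hypersurface, and $\zeta$ is $d$ times the Pl\"ucker class.
\end{proof}

\section{The nearest point problem to Schubert varieties}

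The group $SO(n)$ is transitive on complete real flags. So every $GL_n(\R)$--translate of a Schubert variety is an isometric copy of it. Theorem~\ref{thm:formula} therefore holds with $g=1$ for every Schubert variety. In particular, $\fb=\operatorname{span}(J_1,\dots,J_j)$, where $j$ is the conormal rank.

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
Let $\bE$ be a real point of the open Schubert cell. Choose orthonormal bases of $\bE$ and $\bE^\perp$ adapted to the flag. In these bases, the normal space consists of the matrices $A$ supported on the Young diagram.

If the diagram is a rectangle, the normal space contains the rank one terms of the singular value decomposition of each of its elements. So condition (b) of Theorem~\ref{thm:alg} holds.

Conversely, $\xi^3\in\ff(\bE,\xi)$, because $(\sum H_pJ_p)^3=-\sum H_p^3J_p$. So (b) implies, by continuity, that every normal space is closed under $A\mapsto AA^\top A$. Suppose that the diagram has $\alpha$ rows and $\beta$ columns and is not a rectangle. Then it contains the cells $(1,1)$, $(\alpha,1)$ and $(1,\beta)$, but not $(\alpha,\beta)$. Let $A$ have entry $1$ in these three cells and $0$ elsewhere. Then $(AA^\top A)_{\alpha\beta}=1$, so (b) fails.

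It remains to find the feet for $X=\Omega_s(\bV)$ and a generic real $\bL$. The pair $(\bL,\bV)$ has exactly $q$ principal angles $\theta_1,\dots,\theta_q$ in $(0,\frac\pi2)$, and they are distinct. Let $\Pi_p$ be the plane spanned by the $p$--th pair of principal vectors. Let $J'_p$ be the infinitesimal rotation of $\Pi_p$ that turns $\bV\cap\Pi_p$ towards $\bL\cap\Pi_p$.

Let $(\bE,\xi)\in\Crit(X,\bL)$. The variety $X$ is invariant under the stabilizer of $\bV$ in $G$, so $\xi$ is orthogonal to the Lie algebra of this stabilizer. This means that $\xi$ anticommutes with $r_\bV$. It also anticommutes with $r_\bL$, since $\xi\in\fp_\bL$. Hence $\xi$ commutes with $r_\bL r_\bV$.

The matrix $r_\bL r_\bV$ rotates $\Pi_p$ by $2\theta_p$, so $\xi$ preserves each $\Pi_p$. The remaining eigenspaces of $r_\bL r_\bV$ are
\[
(\bL\cap\bV)\oplus(\bL^\perp\cap\bV^\perp)\qquad\text{and}\qquad(\bL\cap\bV^\perp)\oplus(\bL^\perp\cap\bV).
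\]
For generic $\bL$, one summand vanishes in each of them. So $r_\bL$ is a scalar on each, and $\xi$ is zero there. Thus $\xi=\sum t_pJ'_p$ with $t_p\in\C$.

Since $\bL$ is generic, $\bE=e^{-\xi}\bL$ lies in the open stratum of $X$. Hence the set
\[
I=\{p\mid t_p\equiv\theta_p\bmod\pi\}
\]
has exactly $s$ elements. For $p\notin I$, the rotation $J'_p$ is tangent to $X$ at $\bE$, so $t_p=0$. Therefore $\bE$ is the plane $\bE_I$ obtained from $\bL$ by replacing $\bL\cap\Pi_p$ with $\bV\cap\Pi_p$ for each $p\in I$.

Conversely, each of the $\binom qs$ planes $\bE_I$ is real, and its principal angles with $\bL$ are less than $\frac\pi2$. So it is not in the cut locus of $\bL$. Its minimizing geodesic to $\bL$ has velocity $\sum_{p\in I}\theta_pJ'_p$, which belongs to the normal space
\[
\operatorname{Hom}\bigl(\bE_I\cap\bV,(\bE_I+\bV)^\perp\bigr).
\]
So there are exactly $\binom qs$ feet, and all of them are real critical points off the cut locus. This gives $\GDC(X)=\binom qs$, and Theorem~\ref{thm:alg} gives $\RDD(X)=\binom qs$.
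\end{proof}

\begin{remark}\label{rem:why}
Let $\dim\bV=k$. The argument above confines all critical geodesics to the flat torus through $\bV$ and $\bL$, and it uses only the invariance of $X$ under the stabilizer of $\bV$. The map $\exp_\bV$ restricts to a local isometry from the tangent space of this torus onto the torus. This is why the Eckart--Young points in $T_\bV G(k,n)$ remain critical after exponentiation. The same reduction to a flat section goes back to Bott and Samelson \cite{BS}, and it appears for the Euclidean distance in \cite{DLT,BD}.
\end{remark}

\section{Table of notations}

\noindent
\begin{tabular}{p{0.2\textwidth}p{0.73\textwidth}}
$M$, $\MC$, $N$ & The symmetric space, its complexification, and its dimension.\\
$\fp_x$ & The tangent space at $x$, as a subspace of $\fg$.\\
$\fa$, $W$, $\Gamma$ & Cartan subspace, Weyl group, and lattice of closed geodesics.\\
$\sigma$ & The singular value map $T\MC\to\fa/W$.\\
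$\nu X$ & The complex normal bundle of $X_{\rm reg}$.\\
$\fb$, $\rho$, $\TT$ & The subspace of Theorem~\ref{thm:rational}, its dimension, and the torus $\fb/\Gamma_\fb$.\\
$F(x,\xi)$, $\ff(x,\xi)$ & The normal flat and its tangent space at $x$.\\
$\cV$, $D$ & Framed normal vectors with a point of their flat, and the degree of $\Psi$.\\
$c_X(T)$ & The number of vectors of $\Gamma_\fb$ of length at most $T$.\\
$Y$, $\Con(X)$ & The cone of conormal matrices and its lift to $\PP(T^*\Gr(j,n))$.\\
$\cO_i$, $\cC_i$ & Square--zero matrices of rank $i$, and covectors with $\xi(u)\in\fp_\bL$.
\end{tabular}

\end{document}
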